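# Attributable fractions when exposure onset is not observed: sharp bounds under time-dependent confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimators of the time-dependent population-attributable fraction (PAF) need the time at which each patient became exposed. For hospital-acquired infections this time is unknown: infections incubate, alter severity scores before they are diagnosed, and are sometimes missed. The same score may thus be a confounder in one patient and a mediator in another. We determine exactly what the data reveal about the PAF in this situation, given history-dependent limits on the probability that a patient is still uninfected. Errors may depend on covariates and outcomes in any way. The identified set is convex, and its endpoints follow from a backward recursion that generalizes the g-formula. We also derive the best possible bound on the bias of the usual weighted analysis that holds for every covariate process and every number of visits. If at most a fraction $\varepsilon$ of undiagnosed patients is infected at any history, the worst-case bias has order $\sqrt{\varepsilon}$ rather than $\varepsilon$. Finally, we construct estimators of the sharp bounds that are root-$n$ normal under margin and rate conditions.

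## 1 Introduction

The PAF of hospital mortality due to hospital-acquired infection (HAI) is $(\phi-\varphi)/\phi$. Here $\phi$ is the risk of hospital death and $\varphi$ is the risk that would remain if HAIs were eliminated. Steen et al. (2023) showed that multistate estimators of $\varphi$ (Schumacher et al., 2007) and counterfactual estimators (Bekaert et al., 2010; Young et al., 2020) all move weight from infected to uninfected patients. For the result to be unbiased, the weight has to move at infection onset, and to patients with the same history at that time.

This prescription needs a time that is not in the data. Records show when an infection was diagnosed, or when it is presumed to have started. Adjusting for severity just before diagnosis may remove part of the effect of infection. Adjusting only for earlier severity may leave confounding. Steen et al. lag the severity score by two days because of incubation, and they caution that infections may be misclassified. Lags are also the customary remedy for protopathic bias (Tamim et al., 2007). No fixed lag, however, represents delays that vary with a patient's course.

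Existing work leaves this problem open. Corrections for a mismeasured exposure use validation data (Edwards et al., 2015) or conditionally independent proxies of a point treatment (Zhou and Tchetgen Tchetgen, 2024). Basse et al. (2016) bound a plausible treatment time. The bounds of Horowitz and Manski (1995) for contaminated data, and of Imai and Yamamoto (2010) for differential misclassification, concern a single time point. Longitudinal sensitivity bounds (Bonvini et al., 2022; Tan, 2023) relax exchangeability but take exposure as observed. Discrete problems can be bounded numerically by nonconvex polynomial programming (Duarte et al., 2024). To our knowledge, explicit sharp bounds have not been available for the g-formula with a latent exposure time.

We provide such bounds for arbitrary covariates and any number of visits. Section 2 introduces notation. Section 3 shows that the identification problem becomes linear after a change of variables, and Section 4 solves it. Section 5 gives optimal bounds that need only the result of a conventional analysis and its largest weight. Section 6 treats estimation, and Section 7 discusses scope and limitations. Proofs are in the appendices.

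## 2 Setting and notation

Follow-up consists of intervals $k=1,\dots,K$. Let $A_k$ indicate true infection by interval $k$, with $A_0=0$. This variable is **not observed**. After $A_k$ is realized, we observe $O_k=(B_k,D_k,Y_k,L_k)$. The first three components indicate diagnosis, discharge and death by interval $k$, and $L_k$ holds covariates with values in a standard Borel space. At baseline $O_0=L_0$ and $B_0=0$. Both $A_k$ and $O_k$ stay constant after *exit*, meaning death or discharge.

Let $\mathcal F_k=\sigma(O_0,\dots,O_k)$ and $Y=Y_K$. A superscript $0$ denotes counterfactuals under elimination of infection, so that $\phi=E(Y)$ and $\varphi=E(Y^0_K)$. A process is *predictable* if its value at $k$ is $\mathcal F_{k-1}$-measurable. We write $x^+=\max(x,0)$ and $x^-=(-x)^+$.

Knowledge about the quality of the records is expressed through
$$G_k=\Pr(A_k=0\mid\mathcal F_k).$$
We assume that
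$$\ell_k\le G_k\le u_k\qquad(k=1,\dots,K).\tag{1}$$
The limits $0\le\ell_k\le u_k\le1$ are $\mathcal F_k$-measurable and constant after exit, with $\ell_0=u_0=1$. This covers the following situations.

- **(a) Unknown onset.** There are no false diagnoses, and every infection is diagnosed by exit or by interval $K$. Then $u_k=1-B_k$. The lower limit is $1-B_k$ from exit onward and at $k=K$, and is $0$ otherwise.
- **(b) Screening.** In addition to (a), accurate tests are taken at possibly history-dependent times. At those times $\ell_k=u_k=1-B_k$.
- **(c) Imperfect surveillance.** There are no false diagnoses, and at most a fraction $\varepsilon$ of undiagnosed patients with any given history is infected. Then $u_k=1-B_k$ and $\ell_k=(1-\varepsilon)(1-B_k)$.
- **(d) Limited delay.** In addition to (a), infected undiagnosed patients with any given history are diagnosed in the next interval with probability at least $r$. For $k<K$, before exit and diagnosis, $\ell_k=\{1-\Pr(B_{k+1}=1\mid\mathcal F_k)/r\}^+$.

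False diagnoses are accommodated by taking $u_k>0$ after diagnosis. In (a)–(c), condition (1) restates the assumption. Appendix A shows that it also loses no information in (d).

## 3 Identification of the counterfactual risk

We impose the standard conditions on the *true* infection process.

1. *Sequential exchangeability:* $(Y_k^0,\dots,Y_K^0)$ is independent of $A_k$ given $\mathcal F_{k-1}$ and $A_{k-1}=0$.
2. *Consistency:* if $A_k=0$, then $O_j=O_j^0$ for $j\le k$.
3. *Positivity*, in a form that involves only observed data: for some $\kappa>0$,
$$E(\ell_K\mid\mathcal F_k)\ge\kappa u_k\qquad(k=0,\dots,K).\tag{2}$$

The *identified set* consists of all values of $\varphi$ under laws that satisfy (1) and these conditions and that reproduce the observed distribution. We assume that at least one such law exists.

Call an adapted process $G$ *admissible* if $G_0=1$, (1) holds, and
$$\bar G_k:=E(G_{k+1}\mid\mathcal F_k)\le G_k .$$
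For an admissible $G$, define
$$W_k=\prod_{j=0}^{k-1}\frac{G_j}{\bar G_j},\qquad M_k=G_kW_k,\tag{3}$$
with $0/0=1$. By (2), $\bar G_j\ge\kappa G_j$, so $W_K\le\kappa^{-K}$.

For the true $G$, the ratio $\bar G_j/G_j$ is the probability that an uninfected patient remains uninfected for one more interval. Thus $W$ is the usual inverse probability weight. The weighted form of the g-formula (Robins, 1986; Steen et al., 2023, Section 4) gives
$$\varphi=E\{(1-A_K)W_KY\}=E(M_KY).\tag{4}$$
This is a ratio of products of unknown quantities. In the variables $(M,W)$, however, the problem is linear.

**Theorem 1.** *The identified set is $\{E(M_KY):G\text{ admissible}\}$. A process $M$ arises from an admissible $G$ if and only if it is a martingale with $M_0=1$ and there is a bounded predictable process $W$ such that*
$$1=W_0\le W_1\le\dots\le W_K,\qquad \ell_kW_k\le M_k\le u_kW_k .\tag{5}$$
*The identified set is therefore a closed interval $[\varphi^-,\varphi^+]$. The identified set for the whole curve $\{E(Y_k^0)\}_{k\le K}$ is compact and convex.*

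In probabilistic terms, $G$ is the Azéma (1972) supermartingale of the onset time, and (3) is its multiplicative decomposition (Itô and Watanabe, 1965). The change of variables is a dynamic counterpart of the one Charnes and Cooper (1962) used for fractional programs.

## 4 Accounting for unobserved onset: a g-formula with two thresholds

### 4.1 The sharp bounds

Let $\rho_k(x)=u_kx^+-\ell_kx^-$, the largest value of $gx$ over $g\in[\ell_k,u_k]$. Start from $Z_K(c)=0$ and $T_K(c)=Y$, and put $\gamma_K=a_K=b_K=Y$. For $k=K-1,\dots,0$ and $c\in[0,1]$, compute
$$Z_k(c)=E\big[\rho_{k+1}\{T_{k+1}(c)-c\}+Z_{k+1}\{T_{k+1}(c)\}\,\big|\,\mathcal F_k\big].\tag{6}$$
From this function obtain:

- the *index* $\gamma_k$, the smallest root of $Z_k$ in $[0,1]$;
- the lower threshold $a_k$, the smallest minimizer of $Z_k(c)+u_kc$ on $[\gamma_k,1]$;
- the upper threshold $b_k$, the smallest minimizer of $Z_k(c)+\ell_kc$ on $[\gamma_k,1]$;
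- the map $T_k(c)=\min\{\max(c,a_k),b_k\}$.

Finally, run forward along each patient's history with $c_0=\gamma_0$ and $c_k=T_k(c_{k-1})$.

**Theorem 2.** *Let $Y$ be any $\mathcal F_K$-measurable variable with values in $[0,1]$. Each $Z_k$ is convex and nonincreasing, the recursion is well defined, and*
$$\varphi^+=\max_{G\text{ admissible}}E(M_KY)=E(\gamma_0).$$
*An admissible $G$ attains the maximum if and only if, almost surely and for every $k$,*
$$G_k=u_k\text{ if }c_k>c_{k-1},\qquad G_k=\ell_k\text{ if }c_k<c_{k-1},\qquad \bar G_k=G_k\text{ if }c_k>\gamma_k .\tag{7}$$

Applying the theorem to $1-Y$ gives $1-\varphi^-$. For $\phi>0$, the sharp interval for the PAF is $[1-\varphi^+/\phi,\ 1-\varphi^-/\phi]$. Applying it to rescaled linear combinations of $Y_1,\dots,Y_K$ gives the support function of the identified set of curves.

Condition (7) describes the extreme scenario. Hidden infections are as rare as possible where $c_k$ rises and as common as possible where it falls. New infections start only when $c_k$ rests on the index.

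If exposure is observed, so that $\ell_k=u_k=1-B_k$, then $a_k=b_k=\gamma_k$ and (6) is the iterated regression form of the g-formula. If $O_k$ is Markov and the limits depend only on the current state, then so does the function $Z_k$. The bounds can then be computed within a multistate model.

### 4.2 Completely unknown onset

In situation (a), the recursion reduces to a single equation at each visit. Let $C$ be the interval of diagnosis. For a hospitalized, undiagnosed patient, $\gamma_k$ solves
$$E\Big[(1-B_K)(Y-\gamma_k)+B_K\Big(\max_{k<j<C}\gamma_j-\gamma_k\Big)^+\,\Big|\,\mathcal F_k\Big]=0,\tag{8}$$
where an empty maximum is zero (Appendix B.4). This resembles the running-maximum representation of Gittins-type indices by Bank and El Karoui (2004).

The equation also has a reading in terms of weight transfer. Excluding infected patients transfers their weight at admission. Censoring transfers it at diagnosis. The sharp upper bound transfers it *at the visit where the patient's index was highest*.

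### 4.3 A toy example

Take 200 patients and $K=2$, in situation (a). On day 1, half have high severity and half have low severity. On day 2, 25 patients in each group are diagnosed, and everyone exits.

| Severity on day 1 | Never infected | Deaths among the never infected | Diagnosed on day 2 |
|---|---|---|---|
| High | 75 | 45 | 25 |
| Low | 75 | 15 | 25 |

Suppose that 24 diagnosed patients die, so $\phi=0.42$. Diagnosis is unrelated to severity. Censoring at diagnosis therefore gives a counterfactual risk of $0.40$, with or without adjustment. So does backdating every onset by one day. These analyses all agree on a PAF of 4.8%.

Equation (8) gives $\gamma_1=0.6$ for high severity and $\gamma_1=0.2$ for low severity. Then $\gamma_0$ solves
$$\tfrac34(0.4-\gamma_0)+\tfrac18(0.6-\gamma_0)^++\tfrac18(0.2-\gamma_0)^+=0,$$
so $\varphi^+=3/7$. Similarly, $\varphi^-=13/35$. The identified interval for the PAF is $[-2.0\%,\,11.6\%]$.

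Its upper end arises when the diagnosed patients with high severity were already infected on day 1 and the others were not. Agreement across lags is thus no evidence that the timing of onset is harmless.

## 5 Bounding the bias of an analysis based on recorded onset

Let $W^{\rm rec}$ be the weights (3) for the process $1-B$. An analysis that censors at diagnosis and adjusts for the full history targets
$$\varphi^{\rm rec}=E\{(1-B_K)W_K^{\rm rec}Y\}.$$
Under (c), write $\theta=1-\varepsilon$. Bounding the error one visit at a time gives $\varphi\le\theta^{-K}\varphi^{\rm rec}$, which is uninformative for long follow-up. The optimal bound does not involve $K$.

Let $S(a,b)$ be the probability that a Poisson variable with mean $a$ does not exceed an independent Poisson variable with mean $b$. Fix $\varepsilon\in(0,1)$ and $\Lambda\ge0$. For $p\in(0,1]$, define
$$\Psi(p)=S(\theta z,\Lambda/\varepsilon),\qquad\text{where }z\ge0\text{ solves }S(z,\theta\Lambda/\varepsilon)=p,\tag{9}$$
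and put $\Psi(0)=0$.

**Theorem 3.** *Suppose that $W_K^{\rm rec}\le e^\Lambda$. The following hold for every $K$ and every covariate process.*

*(i) Under imperfect surveillance (c),*
$$1-\Psi(1-\varphi^{\rm rec})\le\varphi\le\Psi(\varphi^{\rm rec}).$$

*(ii) Under unknown onset (a), with $\omega=e^{-\Lambda}$,*
$$1-(1-\varphi^{\rm rec})^{\omega}\le\varphi\le(\varphi^{\rm rec})^{\omega}.$$

*All four bounds are best possible. For each of them and each $p\in(0,1)$, there is a sequence of laws with one binary covariate along which $\varphi^{\rm rec}\to p$ and $\varphi$ tends to the bound evaluated at $p$.*

For fixed $\Lambda>0$ and $p\in(0,1)$, as $\varepsilon\to0$,
$$\Psi(p)=p+\sqrt{2\varepsilon\Lambda}\;\Phi'\{\Phi^{-1}(p)\}+o(\sqrt\varepsilon),\tag{10}$$
where $\Phi$ is the standard normal distribution function. At a single visit, misclassification of size $\varepsilon$ causes bias of order $\varepsilon$. Over many visits, it can cause bias of order $\sqrt\varepsilon$, because diagnoses keep emptying the pool of hidden infections and new infections keep refilling it.

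For example, take $\varphi^{\rm rec}=0.14$, weights of at most 5, and $\varepsilon=0.01$. The leading bias term in (10) is about $0.04$. This is a worst case over covariate processes. The bounds of Theorem 2 use the actual process and are never wider.

When $\Lambda=0$, (9) reduces to $\Psi(p)=p^{1-\varepsilon}$. This power law is a martingale analogue of the endpoint reverse Hölder inequality for $A_1$ weights (Parissis and Rela, 2016). Our proof for general $\Lambda$ uses the special-function method of Burkholder (1984).

## 6 Estimation of the sharp bounds

Assume that $\ell_k$ and $u_k$ are known functions of the history, as in (a)–(c). Let $W$ be the weights of the extreme process constructed in Appendix B.3. Write $\Delta c_k=c_k-c_{k-1}$ and define
$$\Gamma(c,W)=c_0+\sum_{k=1}^KW_k\,\rho_k(\Delta c_k).\tag{11}$$
This has the form of an augmented inverse probability weighted score. The unobserved indicator $1-A_k$ is replaced by $u_k$ or $\ell_k$, according to the sign of the increment.

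Appendix B shows that $E\,\Gamma(c,W)=\varphi^+$. It also shows that the mean is at least $\varphi^+$ when the weights are correct and the thresholds are wrong. Dorn et al. (2025) found a similar protection in sensitivity analysis for confounding.

Given $n$ independent patients, we use cross-fitting with a fixed number of folds (Chernozhukov et al., 2018). Outside each fold, fit functions $0\le\hat\gamma_k\le\hat a_k\le\hat b_k\le1$ of the history up to $k$. Use the true values where these are known, namely at $k=K$, from exit onward, and when $u_k=0$. Form $\hat c$ by the forward rule of Section 4.1.

Also fit uniformly bounded, predictable, nondecreasing weights $\hat W_k\ge1$, with $\hat W_{k+1}=\hat W_k$ unless $\hat c_k=\hat\gamma_k$. Let $\hat\varphi^+$ be the average of $\Gamma(\hat c,\hat W)$ over held-out patients. Let $e_n$ be the largest sup-norm error of the fitted indices and thresholds, and let $f_n=\max_k\|\hat W_k-W_k\|_2$, both maximized over folds.

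Since (11) has kinks, we need a margin condition. Let $I_k$ be the event that the patient has not exited by $k-1$ and that $\ell_k<u_k$. We require, for some constant $C_0$ and all $k\ge1$ and $t>0$,
$$\Pr(0<c_k-\gamma_k\le t)+\Pr\{I_k,\ \min(|c_{k-1}-a_k|,|c_{k-1}-b_k|)\le t\}\le C_0t.\tag{12}$$
This holds, for instance, in the toy example.

**Theorem 4.** *Fix $K$ and assume (12). Given the training data, the bias of $\Gamma(\hat c,\hat W)$ for $\varphi^+$ is at most a constant times $e_n(e_n+f_n)$. If $f_n=o_P(1)$ and $e_n(e_n+f_n)=o_P(n^{-1/2})$, then*
$$\sqrt n(\hat\varphi^+-\varphi^+)=n^{-1/2}\sum_{i=1}^n\{\Gamma_i(c,W)-\varphi^+\}+o_P(1).$$

Nuisance errors of order $o_P(n^{-1/4})$ therefore suffice. Under the corresponding conditions for $1-Y$, the estimators of $\varphi^-$, $\varphi^+$ and $\phi$ are jointly asymptotically normal. The delta method then gives confidence limits for both ends of the PAF interval.

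## 7 Discussion

Correct handling of time-dependent confounding presupposes that exposure can be placed in time relative to its confounders. Theorems 1 and 2 state exactly what remains identified when this is only partly possible. Theorem 3 shows how far a conventional analysis can then be from the truth.

The arguments are not specific to infection. If $A_k$ indicates a first departure from a treatment regime, they apply to the counterfactual mean under that regime. This includes per-protocol analyses in which the time of discontinuation is uncertain.

Several limitations remain. We retain sequential exchangeability for the true onset, and we do not use the assumption that infection is never beneficial. Sharpness is relative to (1). In situation (a), a maximum incubation time of $\delta$ intervals implies the valid limit $\ell_k=\Pr(B_{\min(k+\delta,K)}=0\mid\mathcal F_k)$. The resulting bounds are sharp for $\delta=1$, which is (d) with $r=1$. We do not claim that they exhaust the incubation assumption for larger $\delta$. Finally, Theorem 4 excludes exact ties at the thresholds and limits that have to be estimated. Neither restriction affects Theorems 1–3.

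## Appendix A. The identified set: proof of Theorem 1

Throughout the appendices, conditional expectations are taken under fixed regular conditional distributions.

**Every admissible process is realized.** The true $G$ is admissible because $A_k$ is nondecreasing, and it satisfies (4).

Conversely, let $G$ be admissible. After exit, $O_k$ is determined by the past, so $\bar G_{k-1}=G_k$ and $M$ is constant. We may therefore stop $G$ at exit without changing $M$ or violating (1).

Draw $O_0$ from its observed law. At step $k$, an uninfected patient remains uninfected with probability $\bar G_{k-1}/G_{k-1}$, and an infected patient stays infected. Then draw $O_k$ from
$$\frac{G_k}{\bar G_{k-1}}P(dO_k\mid\mathcal F_{k-1})\ \text{ if }A_k=0,\qquad\frac{1-G_k}{1-\bar G_{k-1}}P(dO_k\mid\mathcal F_{k-1})\ \text{ if }A_k=1,$$
where $P$ is the observed law. A kernel with zero denominator is almost surely not used.

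Suppose that $\Pr(A_{k-1}=0\mid\mathcal F_{k-1})=G_{k-1}$. Given $\mathcal F_{k-1}$, the joint laws of $O_k$ with $A_k=0$ and with $A_k=1$ then have densities $G_k$ and $1-G_k$ relative to $P(\cdot\mid\mathcal F_{k-1})$. By induction, the construction reproduces both $P$ and $G$.

Generate every draw from its own independent uniform variable. Define counterfactuals by setting $A\equiv0$ and reusing the uniforms that generate the $O_k$. Consistency is immediate. Exchangeability holds because, given the past, $A_k$ depends only on a fresh uniform variable. Hence (4) applies.

**Situation (d).** Let $d=\Pr(B_{k+1}=1\mid\mathcal F_k)$ for a hospitalized, undiagnosed patient. The delay assumption implies $d\ge r(1-G_k)$, which is (1).

For the converse, the law of $O_{k+1}$ on $\{A_{k+1}=1\}$ may be divided in any way between previously and newly infected patients, without changing $G$ or $\varphi$. Give the previously infected as much of the diagnosed mass $d$ as possible. Their probability of diagnosis is then $\min\{1,d/(1-G_k)\}\ge r$.

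**Linear form.** For admissible $G$,
$$E(M_k\mid\mathcal F_{k-1})=W_k\bar G_{k-1}=M_{k-1},$$
and (5) holds.

Conversely, given $(M,W)$ as in the theorem, put $G=M/W$. Then $\bar G_{k-1}=M_{k-1}/W_k\le G_{k-1}$, so $G$ is admissible. On $\{M_{k-1}>0\}$ we have $G_{k-1}/\bar G_{k-1}=W_k/W_{k-1}$. Since a nonnegative martingale stays at zero once it gets there, (3) returns $M$.

The pairs $(M,W)$ with $W_K\le\kappa^{-K}$ form a closed, bounded, convex subset of a product of $L^2$ spaces. This set is weakly compact. Its image under the linear map to $\{E(M_KY_k)\}_{k\le K}$ is therefore compact and convex. ∎

## Appendix B. The recursion: proof of Theorem 2

Define $m_K=\ell_K$, $\bar m_k=E(m_{k+1}\mid\mathcal F_k)$ and $m_k=\max(\ell_k,\bar m_k)$. By backward induction, every admissible $G$ dominates $m$. Hence $\ell_k\le m_k\le u_k$. By (2), $\bar m_k\ge\kappa u_k$. Put
$$U_k(c)=\rho_k\{T_k(c)-c\}+Z_k\{T_k(c)\},$$
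so that $Z_{k-1}(c)=E\{U_k(c)\mid\mathcal F_{k-1}\}$.

### B.1 Shape of the functions

We show by backward induction that $U_k$ is convex on $[0,1]$ with slopes in $[-u_k,-m_k]$, that $U_k(c)\ge-m_kc$, and that $U_k(1)\le0$. This is clear for $U_K(c)=\rho_K(Y-c)$.

Suppose that it holds at $k+1$. Then $Z_k$ is convex with slopes in $[-1,-\bar m_k]$. It satisfies $Z_k(c)\ge-\bar m_kc$ and $Z_k(1)\le0$. So $\gamma_k$ exists and $Z_k\le0$ on $[\gamma_k,1]$. The inequality is strict on $(\gamma_k,1]$ when $u_k>0$. Since $\ell_k\le u_k$, we have $a_k\le b_k$.

The function $U_k$ has slope $-u_k$ on $(0,a_k)$ and slope $-\ell_k$ on $(b_k,1)$. On $[a_k,b_k]$ it equals $Z_k$, whose slopes there lie in $[-u_k,-\ell_k]$ by the definition of the minimizers. Thus $U_k$ is convex.

If $b_k<1$, the right derivative of $Z_k$ at $b_k$ lies between $-\ell_k$ and $-\bar m_k$. Consequently,
$$m_k=\ell_k\quad\text{whenever }b_k<1.\tag{13}$$
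All slopes of $U_k$ are therefore at most $-m_k$. With $x=T_k(c)$,
$$U_k(c)\ge m_k(x-c)-\bar m_kx\ge-m_kc .$$
Finally, $U_k(1)=-\ell_k(1-b_k)+Z_k(b_k)\le0$. This completes the induction.

### B.2 Two identities

Let $G$ be admissible, with $W$ and $M$ as in (3). Let $c'$ be any bounded adapted process with $c'_K=Y$. Since $M$ is a martingale,
$$E(M_KY)=E(c'_0)+\sum_kE(M_k\Delta c'_k).$$
Hence
$$E\,\Gamma(c',W)-E(M_KY)=\sum_{k=1}^KE\big[W_k\{\rho_k(\Delta c'_k)-G_k\Delta c'_k\}\big]\ge0.\tag{14}$$

Next, iterating (6) gives $Z_k(c_k)=E\{\sum_{j>k}\rho_j(\Delta c_j)\mid\mathcal F_k\}$. Also, $Z_0(c_0)=0$. For any bounded predictable $W'$, summation by parts therefore yields
$$E\,\Gamma(c,W')=E(\gamma_0)+\sum_{k=1}^{K-1}E\{(W'_{k+1}-W'_k)Z_k(c_k)\}.\tag{15}$$

Take $c'=c$ and $W'=W$. Since $W$ is nondecreasing and $c_k\ge\gamma_k$,
$$E(M_KY)\le E\,\Gamma(c,W)\le E(\gamma_0).$$
The first inequality is an equality exactly when the first two conditions in (7) hold. The second is an equality exactly when the third condition holds. It remains to construct an admissible $G$ that satisfies (7).

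### B.3 Construction of the extreme process

Let $p_k(c)$ and $q_k(c)$ be minus the left and minus the right derivative of $U_k$, with the conventions $p_k(0)=u_k$ and $q_k(1)=m_k$. Both are nonincreasing in $c$, and $m_k\le q_k\le p_k\le u_k$.

Let $\bar p_k(c)$ and $\bar q_k(c)$ be the conditional expectations of $p_{k+1}(c)$ and $q_{k+1}(c)$ given $\mathcal F_k$. By dominated convergence, these are minus the corresponding derivatives of $Z_k$ wherever those are defined. Moreover, $\bar q_k(1)=\bar m_k$.

Starting from $G_0=1$, we construct $G$ so that
$$q_k(c_{k-1})\le G_k\le p_k(c_{k-1})\qquad(k\ge1).\tag{16}$$
This implies (1). It also implies the first two conditions in (7). Indeed, $p_k=q_k=u_k$ to the left of $a_k$, and $p_k=q_k=\ell_k$ to the right of $b_k$, where (13) is used at $c=1$.

Suppose that $G_k$ has been constructed, with $k<K$. We claim that
$$G_k\ge\bar q_k(c_k),\qquad\text{and}\qquad G_k\le\bar p_k(c_k)\ \text{ if }c_k>\gamma_k.\tag{17}$$
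For $k=0$ this is immediate. For $k\ge1$, the first inequality follows from three cases.

- If $c_k<b_k$, then $c_{k-1}\le c_k$, so $G_k\ge q_k(c_{k-1})\ge q_k(c_k)=\bar q_k(c_k)$.
- If $c_k=b_k<1$, then $\bar q_k(c_k)\le\ell_k\le G_k$, because $b_k$ is a minimizer.
- If $c_k=1$, then $\bar q_k(c_k)=\bar m_k\le G_k$.

The second inequality follows from two cases.

- If $c_k>a_k$, then $c_{k-1}\ge c_k$, so $G_k\le p_k(c_{k-1})\le p_k(c_k)=\bar p_k(c_k)$.
- If $c_k=a_k>\gamma_k$, then $\bar p_k(c_k)\ge u_k\ge G_k$, because $a_k$ is a minimizer.

By (17), $g=\min\{G_k,\bar p_k(c_k)\}$ lies in $[\bar q_k(c_k),\bar p_k(c_k)]$. Choose an $\mathcal F_k$-measurable $t\in[0,1]$ with $g=t\bar p_k(c_k)+(1-t)\bar q_k(c_k)$, and set
$$G_{k+1}=t\,p_{k+1}(c_k)+(1-t)\,q_{k+1}(c_k).$$
Then (16) holds at $k+1$. Moreover, $\bar G_k=g\le G_k$, with equality if $c_k>\gamma_k$. So $G$ is admissible and satisfies (7). ∎

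### B.4 Special cases

From exit onward, $Z_k(c)=\rho_k(Y-c)$ for $k<K$. There $\gamma_k=a_k=b_k=Y$ if $u_k>0$. If $u_k=0$ and $k<K$, then (2) forces all later limits to vanish, so $Z_k=0$ and $\gamma_k=a_k=b_k=0$.

In situation (a), before exit and diagnosis, $(\ell_k,u_k)=(0,1)$ and the slopes of $Z_k$ lie in $[-1,-\kappa]$. Hence $a_k=\gamma_k$ and $b_k=1$, so $T_k(c)=\max(c,\gamma_k)$. Start the forward rule from $c$ at time $k$. The later increments $\rho_j$ sum to $Y-c$ for a patient who is never diagnosed. They sum to $(\max_{k<j<C}\gamma_j-c)^+$ for a diagnosed patient. This proves (8).

## Appendix C. The optimal bias bound: proof of Theorem 3

### C.1 A martingale inequality

**Lemma.** *On any filtered probability space, let $N_0,\dots,N_K$ be a martingale with $N_0=1$. Let $W$ and $W'$ be predictable and nondecreasing, with $W_0=W'_0=1$ and $W'_K\le e^\Lambda$. Suppose that*
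$$\theta V_k\le N_k\le V_k,\qquad V_k=W_k/W'_k .$$
*Then $E(N_KY)\le\Psi\{E(Y)\}$ for every $Y$ with values in $[0,1]$.*

*Proof.* Let $p=E(Y)$. The case $p=0$ is trivial, so take $z$ from (9). For $x\in\mathbb R$ and $y\ge0$, define
$$\alpha(x,y)=S(\theta x^+/\varepsilon,\,y/\varepsilon),\qquad\beta(x,y)=S(x^+/\varepsilon,\,\theta y/\varepsilon).$$
Put $\lambda=\theta e^{\varepsilon z-\Lambda}$, and let
$$V(x,y)=\lambda e^{y-x}/\theta,\qquad H(v,x,y)=v\,\alpha(x,y)-\lambda\beta(x,y).$$

*Step 1: monotonicity.* Differentiating Poisson probabilities gives
$$\partial_aS=-e^{-a-b}\sum_{j\ge0}\frac{(ab)^j}{(j!)^2},\qquad\partial_bS=a\,e^{-a-b}\sum_{j\ge0}\frac{(ab)^j}{j!\,(j+1)!}.$$
For $x>0$, the product $ab$ is the same in $\alpha$ and in $\beta$. The factor $e^{-a-b}$ in $\alpha$ is $e^{x-y}$ times that in $\beta$. Therefore $\lambda\,\partial_x\beta=V\partial_x\alpha$ and $\lambda\,\partial_y\beta=\theta V\partial_y\alpha$, so
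$$\partial_xH=(v-V)\,\partial_x\alpha,\qquad\partial_yH=(v-\theta V)\,\partial_y\alpha .$$
Since $\partial_x\alpha\le0\le\partial_y\alpha$, both derivatives are nonnegative when $\theta V\le v\le V$. For $x\le0$, $H=v-\lambda$. Thus $H$ cannot increase along a segment on which $x$ and $y$ decrease and $\theta V\le v\le V$.

*Step 2: a supermartingale.* Let $x_k=\varepsilon z-\log W_k$ and $y_k=\Lambda-\log W'_k$. These processes are predictable and nonincreasing, and $V(x_k,y_k)=V_k$.

The variable $N_{k-1}$ lies in $[\theta V_{k-1},V_{k-1}]$. It also lies in $[\theta V_k,V_k]$, because $V_k$ is predictable. Along the segment from $(x_{k-1},y_{k-1})$ to $(x_k,y_k)$, $V$ is monotone, so $\theta V\le N_{k-1}\le V$ throughout. By linearity in $v$ and Step 1,
$$E\{H(N_k,x_k,y_k)\mid\mathcal F_{k-1}\}=H(N_{k-1},x_k,y_k)\le H(N_{k-1},x_{k-1},y_{k-1}).$$
The initial value is $\Psi(p)-\lambda p$.

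*Step 3: the terminal value.* We show that $H(v,x,y)\ge(v-\lambda)^+$ whenever $\theta V\le v\le V$. Decreasing $x$ and $y$ by the same amount leaves $V$ fixed and cannot increase $H$.

If $x\le y$, we can reach $x\le0$ in this way. So $H\ge v-\lambda$, and $v-\lambda\ge0$ because $\lambda=\theta Ve^{x-y}\le v$.

If $x>y$, we reach $(s,0)$ with $s=x-y$. There $\lambda=\theta Ve^s$ and
$$H(v,s,0)=e^{-\theta s/\varepsilon}(v-\theta V)\ge0 .$$
Using $e^{-t}\ge1-t$ and $v-\theta V\le\varepsilon V$, this is at least $v-\theta V(1+s)\ge v-\lambda$.

Combining the three steps,
$$E(N_KY)-\lambda p\le E\{(N_K-\lambda)^+\}\le\Psi(p)-\lambda p.\qquad∎$$

### C.2 The bounds

The process $M_k^{\rm rec}=(1-B_k)W_k^{\rm rec}$ is a martingale with mean one. Let $P^{\rm rec}$ be the law with density $M_K^{\rm rec}$ relative to $P$. Since $M_k=0$ whenever $B_k=1$, the ratio $N_k=M_k/M_k^{\rm rec}$ is a $P^{\rm rec}$-martingale. Under $P^{\rm rec}$,
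$$N_k=G_kW_k/W_k^{\rm rec},\qquad\varphi=E^{\rm rec}(N_KY),\qquad\varphi^{\rm rec}=E^{\rm rec}(Y).$$

Under (c), $\theta\le G_k\le1$ holds $P^{\rm rec}$-almost surely. The lemma with $W'=W^{\rm rec}$ gives the upper bound in (i).

Under (a), the martingale property of $M^{\rm rec}$ shows that, on $\{B_k=0\}$,
$$G_k\ge\Pr(B_K=0\mid\mathcal F_k)\ge\omega W_k^{\rm rec}.$$
Hence $\omega W_k\le N_k\le W_k$. If $\omega=1$, there are no infections and (ii) is trivial. Otherwise apply the lemma with $\theta=\omega$, $W'\equiv1$ and $\Lambda$ replaced by $0$. Since $S(z,0)=e^{-z}$, this gives the upper bound in (ii).

Replacing $Y$ by $1-Y$ gives both lower bounds.

### C.3 Optimality

Fix $p$ and take $z$ from (9). For a large integer $J$, let $K=2J+1$ and $h=1-e^{-\Lambda/J}$. The covariate $L_k$ takes values in $\{1,\theta\}$, with $L_0=1$. It evolves as follows.

- In state $1$, no diagnosis occurs, and the state switches with probability $z/J$.
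- In state $\theta$, the patient is diagnosed and discharged with probability $h$. With probability $\theta h/\varepsilon$, she is not diagnosed and the state switches. Otherwise nothing changes.
- These rules apply to her first $J$ steps taken from each state. If she is in state $1$ with its $J$ steps used up, she dies in the next interval. If she is in state $\theta$ with its $J$ steps used up, she is discharged. The state does not change at this last step.

Set $G_k=(1-B_k)L_k$. In a step from state $1$, $\bar G_k=1-\varepsilon z/J$. In a step from state $\theta$, $\bar G_k=\theta$. So $G$ is admissible for (c), and Theorem 1 realizes it. Also, $W_K^{\rm rec}\le(1-h)^{-J}=e^\Lambda$.

The true counterfactual transition law has density $G_{k+1}/\bar G_k$. The switching probabilities are therefore as follows.

| Law | From state $1$ | From state $\theta$ |
|---|---|---|
| $P^{\rm rec}$ | $z/J$ | $\theta h/\{\varepsilon(1-h)\}$ |
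| True counterfactual law | $\theta z/(J-\varepsilon z)$ | $h/\varepsilon$ |

Under either law, draw the $J$ switching trials for each state in advance. The patient dies exactly when the number of successes for state $1$ does not exceed the number for state $\theta$. These two counts are independent and binomial. As $J\to\infty$, the Poisson limit gives
$$\varphi^{\rm rec}\to S(z,\theta\Lambda/\varepsilon)=p,\qquad\varphi\to S(\theta z,\Lambda/\varepsilon)=\Psi(p).$$

For (ii) with $\omega<1$, use this construction with $\theta=\omega$, $h=0$ and $z=-\log p$. In the interval of exit, add a diagnosis with probability $1-\omega$, independently of everything else, and set $G_k=1-B_k$ from then on. At that step $\bar G_k=\omega\le G_k$, so $G$ is admissible for (a). Moreover, $W_K^{\rm rec}=e^\Lambda$, and neither risk is affected by the added diagnosis. Hence $\varphi^{\rm rec}\to p$ and $\varphi\to p^\omega$.

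Interchanging death and discharge, and replacing $p$ by $1-p$, shows that the lower bounds are optimal as well. ∎

### C.4 The expansion (10)

Let $b=\Lambda/\varepsilon\to\infty$. The central limit theorem and (9) give $(b-z)/\sqrt{2b}\to\Phi^{-1}(p)$.

Integrate the gradient of $S$ along the segment from $(z,\theta b)$ to $(\theta z,b)$. The two coordinates change by $-\varepsilon z\to-\Lambda$ and $\varepsilon b=\Lambda$. The quantities $-\partial_aS$ and $\partial_bS$ are the probabilities that the difference of the two Poisson variables equals $0$ and $1$, respectively. By the local limit theorem, each equals
$$\{1+o(1)\}\,\Phi'\{\Phi^{-1}(p)\}/\sqrt{2b},$$
uniformly on the segment. Since $2\Lambda/\sqrt{2b}=\sqrt{2\varepsilon\Lambda}$, (10) follows.

## Appendix D. The estimator: proof of Theorem 4

Condition on the training data. The forward rule is 1-Lipschitz in the maximum norm of its three arguments, so $|\hat c_k-c_k|\le e_n$ for all $k$. Since $E\,\Gamma(c,W)=\varphi^+$,
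$$E\,\Gamma(\hat c,\hat W)-\varphi^+=R_1+R_2+R_3,$$
where
$$R_1=E\,\Gamma(\hat c,W)-\varphi^+,\qquad R_2=E\,\Gamma(c,\hat W)-\varphi^+,$$
$$R_3=\sum_kE\big[(\hat W_k-W_k)\{\rho_k(\Delta\hat c_k)-\rho_k(\Delta c_k)\}\big].$$

**The term $R_1$.** Apply (14) with $c'=\hat c$. The $k$th integrand vanishes outside $I_k$, since there either $\ell_k=u_k$ or $\Delta\hat c_k=0$. By (7), it also vanishes when $\Delta\hat c_k$ and $\Delta c_k$ have the same sign.

If the signs differ, then $|\Delta\hat c_k|\le2e_n$, and $c_{k-1}$ lies within $2e_n$ of $a_k$ or $b_k$. Condition (12) gives $0\le R_1=O(e_n^2)$.

**The term $R_2$.** Apply (15) with $W'=\hat W$. A nonzero integrand requires both $\hat c_k=\hat\gamma_k$ and $c_k>\gamma_k$. This implies $0<c_k-\gamma_k\le2e_n$. On that event $|Z_k(c_k)|\le2e_n$, because $Z_k$ is 1-Lipschitz and vanishes at $\gamma_k$. Condition (12) gives $R_2=O(e_n^2)$.

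**The term $R_3$.** Each $\rho_k$ is 1-Lipschitz, so $|R_3|\le2Ke_nf_n$.

This proves the bias bound. Finally,
$$\|\Gamma(\hat c,\hat W)-\Gamma(c,W)\|_2=O(e_n+f_n)=o_P(1).$$
By Chebyshev's inequality conditional on the training data, the centered average of this difference over each held-out fold is $o_P(n^{-1/2})$. Summing over folds gives the stated expansion. ∎
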